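\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{fact}[subsection]{}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{para}[subsection]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\op}[3]{\langle #1,#2;#3\rangle}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\setlength{\unitlength}{1mm}

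\title[Homeomorphic affine surfaces]%
{Homeomorphic affine surfaces with distinct\\
logarithmic Kodaira dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithmic Kodaira dimension of a smooth complex affine
surface is not a topological invariant: one simply connected $4$-manifold
underlies affine surfaces of all four logarithmic Kodaira dimensions.
\end{abstract}

\maketitle

Algebraic surfaces are here smooth, connected and defined over $\C$, and
topological terms refer to the classical topology.
Write a surface $X$ as $V\setminus D$, where $V$ is projective and $D$ is a
divisor with simple normal crossings. The Iitaka dimension of $K_V+D$
depends only on $X$ \cite[Chapter~11]{Iit}. It is the
\emph{logarithmic Kodaira dimension} $\kb(X)\in\{-\infty,0,1,2\}$.

The classification of affine surfaces is organized by this invariant, and it
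draws heavily on topology. For example, an affine surface homeomorphic
to $\R^4$ is the affine plane \cite{Ram}, and the $3$-manifold at infinity
determines the weighted dual graph of $D$ up to the moves of the plumbing
calculus \cite{Neu}. For projective surfaces, the relation between Kodaira
dimension and topology is well understood. The Kodaira dimension is a
diffeomorphism invariant \cite{FQ}, whereas Barlow's surface of general
type is homeomorphic to a rational surface \cite{Bar,Fre}.
Removing sufficiently ample curves from these two surfaces gives no
affine example, because both complements then have $\kb=2$.

\begin{problem}\label{Main}
Do homeomorphic affine surfaces have the same logarithmic Kodaira dimension?
\end{problem}

McLean \cite{McL} asked the corresponding question for symplectomorphisms and
answered it affirmatively for acyclic surfaces. We know of no answer to
Problem~\ref{Main} in the literature.
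We show that the answer is negative for every pair of distinct values of $\kb$.
Theorem~\ref{Four} says:
\begin{quote}\it
There exist four homeomorphic, simply connected, rational affine surfaces whose
logarithmic Kodaira dimensions are $-\infty$, $0$, $1$ and $2$.
\end{quote}
These surfaces have second Betti number $6$, and no two of them are
diffeomorphic. The homeomorphisms extend to suitable completions, so even the
topology of $(V,D)$ does not determine $\kb$.
Theorem~\ref{Two} gives a smaller example: a surface fibred by affine lines
which is homeomorphic to a surface of log general type, both having the
homotopy type of $S^2\vee S^2$. Every larger Betti number occurs as well
(\ref{AllBetti}). We do not decide the case $b_2\le1$.

The examples are obtained in two steps. We first find surfaces with the same
weighted graph at infinity and the same $b_2$, but with different $\kb$
(Section~\ref{Sec:Examples}). We then add one affine line to each of them.
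This does not change $\kb$, and it can be done so that the common graph
acquires a very small determinant, which leaves only one possibility for the
intersection form (Section~\ref{Sec:Stars}). The boundary is then close to being
negative semidefinite, and one has to prove that the enlarged surfaces are
still affine. This is done in Section~\ref{Sec:Attach} by a residue computation.

\medskip
\noindent\textbf{Acknowledgements.}
The operation of adding an affine line is the half-point attachment of
\cite[8.15]{Fuj}. In \cite{PR} it produces affine surfaces with $\kb=0$
which are distinguished by their topology at infinity; all the surfaces
that we compare have the same $3$-manifold at infinity.
The surfaces of Section~\ref{Sec:Examples} are modelled on Milnor fibres of
rational singularities. The use of different curve arrangements to fill one
boundary is familiar from \cite{dJvS}, and the triangle of \ref{Second} is one of
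the configurations giving rational homology disk smoothings \cite{Wah,SSW}.

Homeomorphic but non-diffeomorphic Stein surfaces with small $b_2$ are
constructed in \cite{AY1,AY2} by handle attachments, which do not
provide algebraic structures. We follow the strategy of that literature in
obtaining homeomorphisms from \cite{Fre,Boy} and in excluding diffeomorphisms by
the adjunction inequality. The proof of \ref{NoCurves} is a variant of the
classical argument that a class with a nonzero period is not the class of a curve.

\section{Basic definitions and facts}
\label{Sec:Basic}

\begin{para}\label{Pair}
By a \emph{pair} $(V,D)$ we mean a projective rational surface $V$ together with
a simple normal crossing divisor $D$, the \emph{boundary}, whose components are
rational and whose dual graph is a tree. This tree, weighted by self-intersection
numbers, is the \emph{graph} of the pair. A component and the corresponding
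vertex are denoted by the same letter, and a strict transform keeps the name of
the original curve. The pair is \emph{affine} if $V\setminus D$ is affine.
Homology has integer coefficients unless otherwise stated.
\end{para}

\begin{para}\label{Det}
If a weighted graph $\GG$ has intersection matrix $I$, put $\det\GG=\det(-I)$,
with the value $1$ for the empty graph. This number is unchanged by blowing-up
\cite[1.10, 1.11]{Dai}. The chain with successive weights $x_1,\dots,x_r$ is
written $[x_1,\dots,x_r]$.

Suppose that $\det\GG\neq0$. For a vertex $A$, let $A^\vee$ be the rational
combination of vertices such that $A^\vee\cdot A=1$ and $A^\vee\cdot B=0$ for all
vertices $B\neq A$. The products $A^\vee\cdot B^\vee$ are the entries of $I^{-1}$.
They become integers after multiplication by $\det\GG$, and Cramer's rule gives
\begin{equation}\label{Cramer}
\det(\GG\setminus A)=-(A^\vee)^2\det\GG .
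\end{equation}
\end{para}

The following criterion is standard.

\begin{lemma}\label{Affine}
Let $(V,D)$ be a pair whose intersection matrix is not negative semidefinite;
this holds if its graph has negative determinant. If $V\setminus D$ contains no
complete curve, then it is affine.
\end{lemma}

\begin{proof}
The largest eigenvalue of the matrix is positive. As $D$ is connected, the
Perron--Frobenius theorem gives an eigenvector with positive entries.
A rational approximation of it yields an effective divisor $H$ with support $D$
which is positive on each component of $D$. Every other curve meets $D$, so $H$ is
ample by Nakai's criterion.
\end{proof}

\begin{para}\label{Top}
Let $(V,D)$ be a pair with graph $\GG$, where $\det\GG\neq0$, and let
$X=V\setminus D$. A closed regular neighborhood $N$ of $D$ is the plumbing
of disk bundles prescribed by $\GG$ \cite{Mum}. The closure $M$ of $V\setminus N$ is a
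deformation retract of $X$, and $H_1(\partial M)$ has order $|\det\GG|$.
Duality and the cohomology sequence of $(V,D)$ give an exact sequence
$$
0\to H_2(X)\to H_2(V)\to H^2(D)\to H_1(X)\to0 .
$$
Hence $H_2(X)$ is the orthogonal complement in $H_2(V)$ of the lattice $\Z D$
spanned by the components of $D$, and $b_2(X)$ is $b_2(V)$ minus the number of
these components. Also, the order of $H_1(X)$ is the index of $\Z D$ in its
saturation, so its square divides $\det\GG$. In particular,
\begin{equation}\label{Squarefree}
\textit{if $\det\GG$ is squarefree then $H_1(X)=0$.}
\end{equation}
If $X$ is affine, then $H_2(X)$ is negative definite by the Hodge Index Theorem,
and $\pi_1(\partial M)\to\pi_1(X)$ is surjective because $X$ is built from
handles of index at most $2$.
\end{para}

We use Boyer's extension of Freedman's theorem in the following form
\cite[0.7, 0.8]{Boy}.

\begin{fact}\label{Boyer}
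Let $M,M^*$ be compact, oriented, simply connected, smooth $4$-manifolds whose
boundaries are rational homology spheres. Identify $H_1(\partial M)$ with the
discriminant group of the lattice $H_2(M)$, and likewise for $M^*$.
Let $g:\partial M\to\partial M^*$ be an orientation-preserving homeomorphism.
If some isometry $H_2(M)\to H_2(M^*)$ induces $g_*$ on the discriminant groups,
then $g$ extends to a homeomorphism $M\to M^*$.
\end{fact}

\begin{definition}
Two pairs $(V,D)$ and $(V^*,D^*)$ are \emph{homeomorphic} if there is an
orientation-preserving homeomorphism $V\to V^*$ which maps $D$ onto $D^*$, is a
diffeomorphism near $D$, and preserves the orientations of the components.
\end{definition}

\begin{lemma}\label{Homeo}
Let $(V,D)$ and $(V^*,D^*)$ be affine pairs with the same graph $\GG$.
Suppose that $V\setminus D$ and $V^*\setminus D^*$ are simply connected and have
the same second Betti number $b$. The pairs are homeomorphic in each of the
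following cases:
\begin{enumerate}
\item $\det\GG=-1$ and $b\le7$;
\item $\det\GG=-5$ and $b=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a diffeomorphism of plumbings $(N,D)\to(N^*,D^*)$ preserving all
orientations, and let $g:\partial M\to\partial M^*$ be its restriction.
It suffices to verify the hypothesis of \ref{Boyer}.
The lattices $H_2(M)$ and $H_2(M^*)$ are negative definite of rank $b$, and their
discriminant groups have order $|\det\GG|$. Since $g$ preserves linking
forms, $g_*$ is an isometry of the discriminant forms.

In case (1) both lattices are diagonal, like every definite unimodular lattice of
rank at most $7$ \cite{Kne}, and any isometry will do.

In case (2), reduction of binary forms shows that each lattice is the negative of
$\left(\begin{smallmatrix}1&0\\0&5\end{smallmatrix}\right)$ or of
$\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$.
The generators of the discriminant group have square $\pm1/5$ modulo $\Z$ for
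the first of these, and $\pm2/5$ for the second. So there is an isometry
$\lambda:H_2(M)\to H_2(M^*)$. The only automorphisms of a nondegenerate form on
$\Z/5\Z$ are $\pm1$, so one of $\pm\lambda$ induces $g_*$.
\end{proof}

The adjunction inequality for Stein surfaces (\cite{AM,LM}; see
\cite[11.4.7]{GS}) is needed only to distinguish smooth structures.

\begin{fact}\label{Adj}
Let $\Sigma$ be a closed, connected, oriented real surface of genus $g$, smoothly
embedded in an affine surface $X$. If $[\Sigma]\neq0$ in $H_2(X)$, then
$[\Sigma]^2+|K_X\cdot[\Sigma]|\le2g-2$.
\end{fact}

\section{Attachments}
\label{Sec:Attach}

\begin{definition}\label{DefAttach}
Let $(V,D)$ be a pair. Blow up finitely many points of the boundary (possibly
none), each time taking the reduced total transform as the new boundary.
Then blow up a smooth point of the boundary, and let $D'$ be the \emph{strict}
transform of the boundary. We say that the resulting pair $(V',D')$ is obtained by an
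\emph{attachment}. If $F$ is the last exceptional curve, then $X'=V'\setminus D'$
is the disjoint union of the open subset $X=V\setminus D$ and of the affine line
$F\setminus D'$.
\end{definition}

\begin{lemma}\label{Kappa}
An attachment does not change $\kb$.
\end{lemma}

\begin{proof}
Only the last blowing-up changes the open surface. For that blowing-up,
$K_{V'}+D'$ is the pullback of the previous log canonical divisor.
\end{proof}

\begin{definition}\label{Type}
Let $A$ be a component of $D$, and let $q,n$ be integers with $n>q\ge1$ or
$n=q=1$. Choose a point $p\in A$ lying on no other component, and a germ of smooth
analytic curve at $p$ (the \emph{arc}) whose intersection multiplicity with $A$ is
$q$. Blow up the first $n$ infinitely near points of the arc, and leave only
the last exceptional curve out of the boundary. This is an
\emph{attachment of type $(q,n)$ on $A$}.

Let $\epsilon_1,\dots,\epsilon_n\in H_2(V')$ be the total transforms of the
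exceptional curves. The class of $A$ is replaced by
$A-\epsilon_1-\dots-\epsilon_q$, and the new components of the boundary have
classes $\epsilon_i-\epsilon_{i+1}$ for $1\le i<n$.
So the weight of $A$ drops by $q$ and, if $n>1$, the graph acquires a chain of $n-1$ vertices
of weight $-2$ whose $q$-th vertex is joined to $A$.
If $q=1$ or $q=n-1$, this chain is joined to $A$ by one of its ends.
\end{definition}

\begin{lemma}\label{Effect}
Let $(V',D')$ be obtained from $(V,D)$ by an attachment of type $(q,n)$ on $A$,
and let $\GG',\GG$ be the two graphs.
\begin{enumerate}
\item The $q$-th power of a meridian of $A$ is trivial in $\pi_1(V'\setminus D')$.
\item If $n>q$ and $\det\GG\neq0$, then
$\det\GG'=\big(n-q^2(A^\vee)^2\big)\det\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strict transform of the arc is a disk in $V'\setminus D'$ whose boundary
winds $q$ times around $A$. This proves (1).

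The new chain has determinant $n$, and the $q$-th diagonal entry of the inverse of
its negated intersection matrix is $q(n-q)/n$. Eliminating the chain from the
negated matrix of $\GG'$ therefore leaves the negated matrix of $\GG$, with the
diagonal entry of $A$ increased by $q-q(n-q)/n=q^2/n$. So
$\det\GG'=n\det\GG+q^2\det(\GG\setminus A)$, and (2) follows from \eqref{Cramer}.
\end{proof}

An attachment can create complete curves in the open surface. The next result
excludes them under a condition on $n$ which is only \emph{linear} in $q$.

\begin{proposition}\label{NoCurves}
Let $(V,D)$ be an affine pair and $A$ a component of $D$. There is an integer
$a\ge2$ with the following property. Whenever $q\ge1$ and $n\ge qa$, some
attachment of type $(q,n)$ on $A$ gives a surface $V'\setminus D'$ containing no
complete curve.
\end{proposition}

\begin{proof}
Let $X=V\setminus D$. Some regular function $f$ on $X$ has a pole along $A$,
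for otherwise the valuation defined by $A$ would have a center on the affine
surface $X$. Choose a regular function $g$ with $df\wedge dg\neq0$, and put
$\theta=f^k\,dg$. For large $k$, the form $d\theta=kf^{k-1}df\wedge dg$ has a pole
of order $a\ge2$ along $A$. At a general point $p$ of $A$, take analytic
coordinates $(u,v)$ with $A=\{v=0\}$. Then
$$
\theta=\theta_1\,du+\theta_2\,dv,\qquad
d\theta=\phi(u,v)\,v^{-a}\,du\wedge dv,
$$
where $\theta_1,\theta_2$ are meromorphic with poles only along $A$, and $\phi$ is
holomorphic with $\phi(0,0)\neq0$.

Let $n\ge qa$. For $c=(c_q,\dots,c_{n-1})\in\C^*\times\C^{n-q-1}$, consider the arc
$$
v=P(u)=c_qu^q+\dots+c_{n-1}u^{n-1},
$$
and let $R(c)$ be the residue at $u=0$ of the restriction of $\theta$ to it.
This is a holomorphic function of $c$. Differentiating the restriction gives
$$
\frac{\partial}{\partial c_j}\big(\theta_1(u,P)+\theta_2(u,P)P'\big)\,du
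=d\big(\theta_2(u,P)u^j\big)-\phi(u,P)P^{-a}u^j\,du .
$$
The index $j=qa-1$ satisfies $q\le j\le n-1$, and for this index
$$
\frac{\partial R}{\partial c_j}
=-\Res_{u=0}\ \phi(u,P)P^{-a}u^{qa-1}\,du=-\phi(0,0)\,c_q^{-a}\neq0 .
$$
So we may fix $c$ with $R(c)\neq0$. Perform the attachment of type $(q,n)$ along
this arc, and let $F$ be the last exceptional curve.

Near $F\setminus D'$ we have coordinates $(u,z)$ given by $v=P(u)+u^nz$. In these
coordinates $F\setminus D'=\{0\}\times\C$, the arc is $\{z=0\}$, and $v$ is $u^q$
times a unit. As $du\wedge dv=u^n\,du\wedge dz$ and $n\ge qa$, the form $d\theta$
is holomorphic there. Expand
$$
\theta=\sum_j u^j\big(a_j(z)\,du+b_j(z)\,dz\big),
$$
with finitely many negative $j$. Holomorphy of $d\theta$ means that
$jb_j=a_{j-1}'$ for all $j\le0$. In particular $a_{-1}$ is constant, and
restriction to $z=0$ shows that it equals $R(c)$. Consequently
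\begin{equation}\label{Local}
\theta=R(c)\,\frac{du}{u}+d\Big(\sum_{j<0}\frac{a_{j-1}(z)\,u^j}{j}\Big)
+(\text{a holomorphic form}).
\end{equation}

Suppose that $\Gamma$ is a complete irreducible curve in $V'\setminus D'$.
Then $\Gamma\neq F$, and $\Gamma\cdot F>0$ because $X$ is affine.
The pullback of $\theta$ to the normalization of $\Gamma$ has poles only over $F$.
By \eqref{Local}, the sum of its residues is $R(c)(\Gamma\cdot F)\neq0$.
This contradicts the residue theorem.
\end{proof}

\section{Lowering the determinant}
\label{Sec:Stars}

\begin{definition}\label{Star}
A \emph{star} is a weighted tree $\GG$ consisting of a vertex $C$, the
\emph{center}, and of disjoint chains $T_1,\dots,T_k$, the \emph{legs}, in which
all weights are at most $-2$. Each leg $T_i$ is joined to $C$ by its first vertex
$L_i$. Put
$$
\alpha_i=\det T_i,\qquad \beta_i=\det(T_i\setminus L_i),\qquad
e_i=\beta_i/\alpha_i,\qquad \nu=C^2+\textstyle\sum_ie_i .
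$$
The integers $\alpha_i$ and $\beta_i$ are coprime. Elimination of the legs gives
$\det\GG=-\nu\prod_i\alpha_i$ and, if $\nu\neq0$,
\begin{equation}\label{Duals}
(C^\vee)^2=1/\nu,\qquad (L_i^\vee)^2=e_i^2/\nu-e_i .
\end{equation}
\end{definition}

\begin{para}\label{Setup}
\textbf{Set-up.}
For the rest of this section, fix a star $\GG$ with $\nu>0$ and put $d=-\det\GG$.
Fix also a vertex $L=L_t$, a squarefree integer $\delta>0$ prime to $d$, and an
integer $q_0$ such that
\begin{equation}\label{Cong}
q_0^2\,(L^\vee)^2\equiv-\delta/d\pmod{\Z}.
\end{equation}
Since $(C^\vee)^2>0$, we can choose a positive multiple $m$ of $d$ such that
$$
s=(mC^\vee+L^\vee)^2-m
$$
is positive. By \ref{Det} we have $s\equiv(L^\vee)^2\pmod\Z$.
The letter $q$ will denote a large integer congruent to $q_0$ modulo $d$.
By \eqref{Cong},
$$
n=q^2s+\delta/d
$$
is then an integer.
\end{para}

\begin{para}\label{Construction}
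Let $(V,D)$ be an affine pair with graph $\GG$, and let $Z=V\setminus D$.
Perform $m$ blowings-up: first at $C\cap L$, and then each time at the
intersection of $C$ with the newest exceptional curve. Put all these curves in the
boundary, and call the last one $A$. If $\eta_1,\dots,\eta_m$ are their total
transforms, then intersecting with the components of the new boundary shows that
$$
A^\vee=mC^\vee+L^\vee-\eta_1-\dots-\eta_m ,
$$
where $C^\vee$ and $L^\vee$ are pulled back from $V$. Thus $(A^\vee)^2=s$.

Let $a$ be the integer given by \ref{NoCurves} for $A$. As $n$ grows quadratically
with $q$, we have $n\ge qa$ for all large $q$. Perform an attachment of type
$(q,n)$ on $A$, chosen as in \ref{NoCurves}. Denote the result by $(V_q,D_q)$, and
put $Z_q=V_q\setminus D_q$.
\end{para}

\begin{proposition}\label{Lower}
The graph of $(V_q,D_q)$ depends only on the set-up and on $q$, and its
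determinant is $-\delta$. The surface $Z_q$ is affine, $\kb(Z_q)=\kb(Z)$ and
$b_2(Z_q)=b_2(Z)+1$.
\end{proposition}

\begin{proof}
The graph is described by \ref{Type}. By \ref{Det} and \ref{Effect}, its
determinant is $(n-q^2s)(-d)=-\delta$. So $Z_q$ is affine by \ref{Affine}.
The other two assertions follow from \ref{Kappa} and \ref{Top}.
\end{proof}

\section*{The fundamental group}

\begin{para}\label{Group}
Let $h$ and $\mu_i$ be meridians of $C$ and $L_i$. By Mumford's presentation
\cite{Mum}, the fundamental group of the $3$-manifold at infinity of $Z$ is
generated by meridians $\gamma_1,\dots,\gamma_k$ of the last vertices of the legs.
With suitable choices,
$$
h=\gamma_i^{\alpha_i},\qquad \mu_i=\gamma_i^{\beta_i},\qquad
\mu_1\cdots\mu_k=h^{-C^2}.
$$
In particular $h$ is central. This group maps onto $\pi_1(Z)$ by \ref{Top}, and
$\pi_1(Z)$ maps onto $\pi_1(Z_q)$ because $Z$ is Zariski open in $Z_q$.
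Let $\Pi$ be the quotient of $\pi_1(Z_q)$ by the subgroup generated by $h$.
As $\alpha_i$ and $\beta_i$ are coprime, $\Pi$ is generated by the $\mu_i$, and in
$\Pi$ we have
\begin{equation}\label{Relations}
\mu_i^{\alpha_i}=1,\qquad \mu_1\cdots\mu_k=1,\qquad \mu_t^{\,q}=1 .
\end{equation}
The last relation follows from \ref{Effect}, since $h^m\mu_t$ is a meridian of $A$.
\end{para}

\begin{lemma}\label{Simply}
If $\Pi$ is trivial then $Z_q$ is simply connected.
\end{lemma}

\begin{proof}
In this case $\pi_1(Z_q)$ is cyclic, hence equal to $H_1(Z_q)$. This group
vanishes by \eqref{Squarefree}, because $\delta$ is squarefree.
\end{proof}

\section*{The smooth structure}

\begin{para}\label{Lattice}
Let $\Lambda=H_2(Z;\Q)\subset H_2(V;\Q)$ and $\xi=q(mC^\vee+L^\vee)$.
With $\epsilon_i$ as in \ref{Type}, consider the rational class
$$
w=qA^\vee-\sum_{i=1}^n\epsilon_i
=\xi-q\sum_{j=1}^m\eta_j-\sum_{i=1}^n\epsilon_i .
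$$
It is orthogonal to $\Lambda$ and to all components of $D_q$, and
$w^2=q^2s-n=-\delta/d$. Comparing dimensions gives
$H_2(Z_q;\Q)=\Q w\oplus\Lambda$. Since $H_2(V_q)$ is the orthogonal sum of $H_2(V)$
and of the lattice with basis $\{\eta_j,\epsilon_i\}$, it follows that
\begin{equation}\label{Glue}
H_2(Z_q)=\big\{\,bw+z \mid b\in\Z,\ z\in\Lambda,\ b\xi+z\in H_2(V)\,\big\}.
\end{equation}
The canonical class of $V_q$ is $K_V+\sum\eta_j+\sum\epsilon_i$. Its restriction to
$\Lambda$ is therefore independent of $q$, whereas
\begin{equation}\label{Growth}
K_{V_q}\cdot w=K_V\cdot\xi+qm+n\longrightarrow\infty\quad\text{as }q\to\infty,
\end{equation}
because the first two terms are linear in $q$.
\end{para}

\begin{proposition}\label{Smooth}
Let $(V,D)$ and $(V^*,D^*)$ be affine pairs with graph $\GG$. Suppose that no
isometry $H_2(V)\to H_2(V^*)$ sends each component of $D$ to the corresponding
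component of $D^*$. Then $Z_q$ and $Z_q^*$ are not diffeomorphic when $q$ is large.
\end{proposition}

\begin{proof}
An asterisk indicates the objects of \ref{Construction} and \ref{Lattice} which
belong to the second pair. Fix closed connected oriented real surfaces $\Sigma_i$,
smoothly embedded in $Z$, whose classes form a basis of $\Lambda$.
Let $f:Z_q\to Z_q^*$ be a diffeomorphism. It preserves orientation, since both
intersection forms are negative definite of positive rank. By \eqref{Glue},
$$
f_*[\Sigma_i]=b_iw^*+z_i,\qquad b_i\in\Z,\quad z_i\in\Lambda^*.
$$
We have $|z_i^2|\le|[\Sigma_i]^2|$, so $z_i$ stays in a bounded subset of
$\Lambda^*$ and $K_{V_q^*}\cdot z_i$ is bounded independently of $q$ and $f$.
So is $K_{V_q^*}\cdot f_*[\Sigma_i]$, by \ref{Adj} applied to $f(\Sigma_i)$.
Now \eqref{Growth} forces all $b_i$ to vanish when $q$ is large.
Then $f_*\Lambda=\Lambda^*$, as the dimensions agree, and hence $f_*w=\pm w^*$.
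Let $\psi=\pm f_*$, with the sign chosen so that $\psi(w)=w^*$.

Define an isometry $\Phi:H_2(V;\Q)\to H_2(V^*;\Q)$ by sending each component of $D$
to the corresponding component of $D^*$ and by using $\psi$ on $\Lambda$.
It remains to show that $\Phi$ is an isomorphism of the integral lattices, for
this contradicts the hypothesis.

The class $\xi$ lies in the dual lattice $(\Z D)^\vee$, and
$\xi^2\equiv-\delta/d\pmod\Z$ with $\delta$ prime to $d$. So $\xi$ generates the
group $(\Z D)^\vee/\Z D$, which has order $d$. Therefore every element of $H_2(V)$
is congruent modulo $\Z D$ to an element $b\xi+z\in H_2(V)$ with $b\in\Z$ and
$z\in\Lambda$. By \eqref{Glue}, $bw+z$ is integral. Hence so is its image
$bw^*+\psi(z)$, and by \eqref{Glue} again so is
$b\xi^*+\psi(z)=\Phi(b\xi+z)$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\section{Surfaces with a common graph}
\label{Sec:Examples}

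\begin{para}\label{Models}
Let $S$ be $\PP^2$ or $\PP^1\times\PP^1$. Take distinct lines $L_1,\dots,L_k$ in $S$;
in the second case this means fibres of the projections, called horizontal or
vertical. Let $C$ be a general line of $\PP^2$, respectively a general curve of
bidegree $(1,1)$. Each pair $(V,D)$ in this section is obtained by blowing up $S$
away from $C$. Its boundary contains $C$ and the $L_i$, and every exceptional curve
either belongs to $D$ or meets $D$. We record two consequences.
\begin{enumerate}
\item \emph{The pair is affine.} Indeed, a complete curve disjoint from $C$ is
exceptional, and $C^2>0$, so \ref{Affine} applies.
\item \emph{The classes of square $-1$ orthogonal to $C$ in $H_2(V)$ are, up to sign,
the total transforms of the exceptional curves.} Indeed, the orthogonal complement
of $C$ in $H_2(S)$ is zero or is generated by a class of square $-2$.
\end{enumerate}
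Such a total transform has nonzero product with $L_i$ exactly when the
corresponding center of blowing-up lies on $L_i$.
\end{para}

\begin{definition}\label{Node}
Suppose that $L_i$ meets $L_j$, and let $r\ge0$. The \emph{operation $\op ijr$}
consists in blowing up $L_i\cap L_j$, and then $r$ more times the intersection of
$L_j$ with the newest exceptional curve. The first $r$ exceptional curves are put in
the boundary and the last one is left out.
This separates $L_i$ from $L_j$, lowers the weight of $L_i$ by $1$ and that of $L_j$
by $r+1$, and adds to $L_i$ a tail of $r$ vertices of weight $-2$.
\end{definition}

\begin{lemma}\label{Toric}
Suppose that the $L_i$ are the torus-invariant curves of $S$, and let $(V,D)$ be
obtained by performing one operation $\op ijr$ at each point where two of them meet.
Let $Q$ be the polytope of all $(t_i)\in\R_{\ge0}^k$ such that:
\begin{enumerate}
\item $t_1+t_2+t_3=1$ if $S=\PP^2$, and $t_i+t_j=1$ for each two disjoint lines
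$L_i,L_j$ if $S=\PP^1\times\PP^1$;
\item $t_i+(r+1)t_j\ge1$ for each operation $\op ijr$ that is performed.
\end{enumerate}
If $Q$ is not empty then $\kb(V\setminus D)=\dim Q$.
\end{lemma}

\begin{proof}
The surface $V$ is toric. Let $E$ be the sum of the exceptional curves which are
left out. Then $D-C+E$ is the toric boundary, so $K_V+D\sim C-E$.
Thus $H^0(V,l(K_V+D))$ has a basis consisting of those monomial sections of
$\mathcal O_S(lC)$ which vanish to order at least $l$ along each component of $E$.
If the monomial has divisor $\sum lt_iL_i$, its order along the curve left out by
$\op ijr$ is $l(t_i+(r+1)t_j)$. The basis therefore corresponds to the integral
points of $lQ$.
\end{proof}

\section*{Four surfaces}

\begin{para}\label{First}
Let $\GG_1$ be the star with center of weight $2$ and legs
$$
T_1=[-5,-2,-2,-2],\qquad T_2=T_3=[-3,-2],\qquad T_4=[-3]:
$$
$$
\begin{picture}(64,28)(-2,-12)
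\put(0,10){\circle*{1}}\put(10,10){\circle*{1}}
\put(0,-10){\circle*{1}}\put(10,-10){\circle*{1}}
\multiput(10,0)(10,0){6}{\circle*{1}}
\put(10,0){\line(1,0){50}}
\put(20,0){\line(-1,1){10}}\put(20,0){\line(-1,-1){10}}
\put(0,10){\line(1,0){10}}\put(0,-10){\line(1,0){10}}
\put(0,11.5){\makebox(0,0)[b]{$\scriptstyle-2$}}
\put(10,11.5){\makebox(0,0)[b]{$\scriptstyle-3$}}
\put(0,-8.5){\makebox(0,0)[b]{$\scriptstyle-2$}}
\put(8.5,-8.5){\makebox(0,0)[b]{$\scriptstyle-3$}}
\put(8.5,0){\makebox(0,0)[r]{$\scriptstyle-3$}}
\put(21,1.5){\makebox(0,0)[b]{$\scriptstyle2$}}
\put(30,1.5){\makebox(0,0)[b]{$\scriptstyle-5$}}
\multiput(40,1.5)(10,0){3}{\makebox(0,0)[b]{$\scriptstyle-2$}}
\end{picture}
$$
Here $(\alpha_i)=(17,5,5,3)$ and $(\beta_i)=(4,2,2,1)$. By \ref{Star},
\begin{equation}\label{Numbers1}
\nu=\frac{859}{255},\qquad \det\GG_1=-4295,\qquad (L_2^\vee)^2=-\frac{1514}{4295}.
\end{equation}

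We construct four surfaces $Z^{(\kappa)}$, for $\kappa\in\{-\infty,0,1,2\}$, from four
lines in $\PP^1\times\PP^1$. If $\kappa\ge0$, let $L_1,L_4$ be horizontal and $L_2,L_3$
vertical. If $\kappa=-\infty$, let $L_2$ be horizontal and $L_1,L_3,L_4$ vertical.
First perform the following operations.
$$
\begin{array}{c|l|c}
\kappa&\text{operations}&(L_1^2,L_2^2,L_3^2,L_4^2)\text{ afterwards}\\ \hline
-\infty&\op210,\ \op230,\ \op241&(-1,-3,-1,-2)\\
0&\op210,\ \op310,\ \op240,\ \op340&(-2,-2,-2,-2)\\
1&\op211,\ \op310,\ \op240,\ \op341&(-3,-2,-2,-3)\\
2&\op211,\ \op311,\ \op240,\ \op340&(-4,-2,-2,-2)
\end{array}
$$
Then perform attachments of the following types, at distinct general points of the
lines.
$$
\begin{array}{c|c|c|c|c}
\kappa&\text{on }L_1&\text{on }L_2&\text{on }L_3&\text{on }L_4\\ \hline
-\infty&(3,4),\ (1,1)&\text{none}&(1,2),\ (1,1)&(1,1)\\
0&(3,4)&(1,2)&(1,2)&(1,1)\\
1&(1,4),\ (1,1)&(1,1)&(1,1)&\text{none}\\
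2&(1,4)&(1,1)&(1,1)&(1,1)
\end{array}
$$
Let $Z^{(\kappa)}$ be the complement of the resulting boundary.
\end{para}

\begin{proposition}\label{FirstProps}
The four pairs of \ref{First} are affine and have graph $\GG_1$. Moreover:
\begin{enumerate}
\item $b_2(Z^{(\kappa)})=5$ and $\kb(Z^{(\kappa)})=\kappa$;
\item the meridians of at least three of the $L_i$ are trivial in $\pi_1(Z^{(\kappa)})$;
\item any two of the pairs satisfy the hypothesis of \ref{Smooth}.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs are affine by \ref{Models}, and their graphs are read from the tables by
\ref{Type} and \ref{Node}. In each case there are $13$ blowings-up, and $\GG_1$ has
$10$ vertices, so $b_2=15-10=5$.

By \ref{Kappa}, we may compute $\kb$ before the attachments. For $\kappa\ge0$ we use
\ref{Toric}. After substituting $t_3=1-t_2$ and $t_4=1-t_1$, the polytope is cut out of
the unit square by:
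$$
\begin{array}{lllll}
\kappa=0:& t_1+t_2\ge1,& t_1\ge t_2,& t_2\ge t_1,& t_1+t_2\le1;\\
\kappa=1:& 2t_1+t_2\ge1,& t_1\ge t_2,& t_2\ge t_1,& 2t_1+t_2\le2;\\
\kappa=2:& 2t_1+t_2\ge1,& 2t_1\ge t_2,& t_2\ge t_1,& t_1+t_2\le1.
\end{array}
$$
The first polytope is the point $(\frac12,\frac12)$, the second is the segment
$\frac13\le t_1=t_2\le\frac23$, and the third has $(\frac38,\frac12)$ in its interior.

For $\kappa=-\infty$, let $(V,D)$ be the pair before the attachments, and put
$H=2C+2L_1+2L_3+L_4$. Then $H\cdot C>0$ and $H\cdot L_i=0$ for $i=1,3,4$, so $H$ is nef.
By adjunction, $(K_V+D)\cdot C=2$ and $(K_V+D)\cdot L_i=-1$ for $i=1,3,4$.
Hence $(K_V+D)\cdot H=-1$, and no positive multiple of $K_V+D$ is effective.
This proves (1).

In each row of the second table, at least three lines carry an attachment with $q=1$.
So (2) follows from \ref{Effect}.

For $i=2,3$, let $G_i$ be the second vertex of $T_i$. Consider the set $J$ of all
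$(i,j)\in\{2,3\}\times\{1,4\}$ for which some class of square $-1$, orthogonal to $C$,
has nonzero product with both $G_i$ and $L_j$. An isometry which matches the boundary
components preserves $J$. The class of $G_i$ is the difference of the two exceptional
classes produced either by an operation $\op ij1$ or by an attachment of type $(1,2)$ on
$L_i$. In the first case both centers lie on $L_j$ and neither lies on the other one of
$L_1,L_4$. In the second case neither center lies on $L_1$ or $L_4$.
By \ref{Models}, for $\kappa=-\infty,0,1,2$ the set $J$ is respectively
$$
\{(2,4)\},\qquad\varnothing,\qquad\{(2,1),(3,4)\},\qquad\{(2,1),(3,1)\}.
$$
These sets are distinct, which proves (3).
\end{proof}

\section*{Two smaller surfaces}

\begin{para}\label{Second}
Let $\GG_2$ be the star with center of weight $1$ and legs
\begin{gather*}
T_1=[-2,-2,-2],\qquad T_2=[-3,-2,-2,-2],\\
T_3=[-4,-3,-2,-2,-3,-2,-2].
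\end{gather*}
Here $(\alpha_i)=(4,9,121)$ and $(\beta_i)=(3,4,34)$. By \ref{Star},
\begin{equation}\label{Numbers2}
\nu=\frac{10783}{4356},\qquad \det\GG_2=-10783,\qquad
(L_1^\vee)^2=-\frac{5637}{10783}.
\end{equation}
We construct two surfaces with this graph from three lines in $\PP^2$.

\smallskip
\emph{The surface $W$.} Take three concurrent lines and blow up their common point,
leaving the exceptional curve out of the boundary. Each $L_i$ now has weight $0$.
At general points, perform an attachment of type $(2,3)$ on $L_1$ and one of type
$(3,4)$ on $L_2$. This produces $T_1$ and $T_2$. Blow up a general point of $L_3$, and
then three times the intersection of $L_3$ with the newest exceptional curve. The
third leg becomes $[-4,-1,-2,-2,-2]$. Blowing up twice the intersection of the second
and third components of the leg gives
$$
[-4,-2,-1,-3,-2,-2]\quad\text{and then}\quad[-4,-3,-1,-2,-3,-2,-2].
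$$
An attachment of type $(1,1)$ on the component of weight $-1$ now produces $T_3$.

\smallskip
\emph{The surface $W^*$.} Take three lines forming a triangle and perform the
operations $\op122$, $\op233$ and $\op311$. The legs are then $T_1$, $T_2$ and $[-4,-2]$.
Blow up a general point of the last component of the third leg, and then three times a
general point of the newest exceptional curve. This leg becomes
$[-4,-3,-2,-2,-2,-1]$. Blowing up the intersection of its last two components gives
$$
[-4,-3,-2,-2,-3,-1,-2].
$$
Again, an attachment of type $(1,1)$ on the component of weight $-1$ produces $T_3$.
\end{para}

\begin{proposition}\label{SecondProps}
The two pairs of \ref{Second} are affine, have graph $\GG_2$, and satisfy the hypothesis
of \ref{Smooth}. We have $b_2(W)=b_2(W^*)=1$, $\kb(W)=-\infty$ and $\kb(W^*)=2$.
\end{proposition}

\begin{proof}
The pairs are affine by \ref{Models}. Each construction uses $15$ blowings-up and
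$\GG_2$ has $15$ vertices, so $b_2=1$.

For $W$, the pencil of lines through the common point defines a $\PP^1$-fibration
whose general fibre $F$ meets the boundary only once, on $C$. As $F$ is nef and
$(K_V+D)\cdot F=-1$, we get $\kb(W)=-\infty$.
The surface $W^*$ arises by one attachment from a pair as in \ref{Toric}, whose polytope
is cut out of the simplex by
$$
t_1+3t_2\ge1,\qquad t_2+4t_3\ge1,\qquad t_3+2t_1\ge1 .
$$
All three inequalities are strict at $(\frac12,\frac14,\frac14)$, so $\kb(W^*)=2$.

For $W$, the first exceptional class has square $-1$, is orthogonal to $C$, and has
nonzero product with each of $L_1,L_2,L_3$. By \ref{Models} there is no such class for
$W^*$, since no center lies on all three lines. So no isometry matches the boundary
components.
\end{proof}

\section{Solution to Problem~\ref{Main}}
\label{Sec:Solution}

\begin{theorem}\label{Four}
There exist affine surfaces $X_{-\infty},X_0,X_1,X_2$ with the following properties.
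\begin{enumerate}
\item $\kb(X_\kappa)=\kappa$ for each $\kappa$.
\item Each $X_\kappa$ is rational and simply connected, and $b_2(X_\kappa)=6$.
\item The four surfaces are homeomorphic. More precisely, they are the complements of
the boundaries in four homeomorphic pairs.
\item No two of them are diffeomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
In \ref{Setup}, take $\GG=\GG_1$, $L=L_2$, $\delta=1$ and $q_0=1353$.
Condition \eqref{Cong} holds by \eqref{Numbers1}, because
$$
1514\cdot1353^2=1+4295\cdot645295 .
$$
Apply \ref{Construction} to the four pairs of \ref{First}, with the same large $q$, and
put $X_\kappa=Z^{(\kappa)}_q$. By \ref{Lower} and \ref{FirstProps}, these surfaces are
affine, $\kb(X_\kappa)=\kappa$ and $b_2(X_\kappa)=6$, and the four pairs have the same
graph, of determinant $-1$.

By part (2) of \ref{FirstProps}, three of the four generators $\mu_i$ of $\Pi$ are
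trivial. So is the fourth, by \eqref{Relations}. Hence $X_\kappa$ is simply connected by
\ref{Simply}. Now (3) follows from case (1) of \ref{Homeo}, and (4) follows from
\ref{Smooth} and part (3) of \ref{FirstProps}.
\end{proof}

\begin{theorem}\label{Two}
There exist two homeomorphic affine pairs whose open surfaces $X$ and $X^*$ have the
following properties.
\begin{enumerate}
\item $X$ has a morphism to $\PP^1$ with general fibre $\Aff^1$, and $\kb(X)=-\infty$.
\item $\kb(X^*)=2$.
\item $X$ and $X^*$ are homotopy equivalent to $S^2\vee S^2$, and are not diffeomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
In \ref{Setup}, take $\GG=\GG_2$, $L=L_1$, $\delta=5$ and $q_0=2604$.
Condition \eqref{Cong} holds by \eqref{Numbers2}, because
$$
5637\cdot2604^2=5+10783\cdot3544789 .
$$
Since $d=10783$ is odd, we may choose $q$ large and odd. Put $X=W_q$ and $X^*=W^*_q$.
By \ref{Lower} and \ref{SecondProps}, these surfaces are affine, have $b_2=2$ and the
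stated values of $\kb$, and the two pairs have the same graph, of determinant $-5$.
All the curves created in \ref{Construction} lie over one point of the completion of $W$,
so the general fibre of the fibration of $W$ is unchanged.

For both surfaces, \eqref{Relations} gives $\mu_1^4=\mu_1^q=1$ in $\Pi$, so $\mu_1=1$.
Then $\mu_2=\mu_3^{-1}$ has order dividing both $9$ and $121$, and $\Pi$ is trivial.
By \ref{Simply} the surfaces are simply connected. Having the homotopy type of
$2$-dimensional complexes, they are homotopy equivalent to $S^2\vee S^2$.
The pairs are homeomorphic by case (2) of \ref{Homeo}, and $X$ is not diffeomorphic to
$X^*$ by \ref{Smooth}.
\end{proof}

\begin{corollary}\label{AllBetti}
For each $b\ge2$, there are homeomorphic simply connected affine surfaces with $b_2=b$
and with $\kb=-\infty$ and $\kb=2$. For each $b\ge6$, all four values of $\kb$ occur on
one such manifold.
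\end{corollary}

\begin{proof}
Consider finitely many homeomorphic affine pairs whose common graph has negative
determinant, and fix a vertex $A$. By \ref{NoCurves}, \ref{Effect} and \ref{Affine},
for large $n$ we can perform an attachment of type $(1,n)$ on $A$ in each of them so
that the pairs remain affine and the determinant remains negative.
This raises $b_2$ by one, and preserves $\kb$ and simple connectivity.

In each pair, choose analytic coordinates in which $A$ and the arc are the two axes.
By uniqueness of tubular neighborhoods, we may isotope the homeomorphisms near $A$,
keeping the boundaries invariant, until they are the identity in these coordinates near
the origin. They then lift to the blown-up surfaces, so the new pairs are homeomorphic.
The result follows by induction from \ref{Two} and \ref{Four}.
\end{proof}

As the surfaces in \ref{Four} and \ref{Two} are not diffeomorphic, they have no bearing on
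the symplectic question of \cite{McL}. On the topological side, our examples leave open:

\begin{problem}
Do homeomorphic affine surfaces with $b_2\le1$ have the same logarithmic Kodaira dimension?
\end{problem}

\end{document}
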